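\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\K}{\mathscr K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\title[Robin $2$-Hessian concavity by regular perturbation]
{Concavity for Large-Parameter Robin \(2\)-Hessian Problems by a
Regular Perturbation Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

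\begin{document}

\begin{abstract}
Let $\Omega\subset\mathbb R^n$, $n\ge3$, be bounded, uniformly convex
and of class $C^{3,\gamma}$.  Shi, Sun and Zhang proved that, for a
large Robin parameter $\alpha$, the $2$-Hessian torsion problem has a
unique admissible solution $u_\alpha$, that it lies within
$O(\alpha^{-1})$ of the Dirichlet solution in
$C^{2,\gamma}(\overline\Omega)$, and that the Hessian of
$-\sqrt{-u_\alpha}$ is uniformly positive.  They proved the analogous
statements for the eigenfunction and its logarithm when the Dirichlet
eigenfunction is $C^{2,\gamma}$ up to the boundary.  We give a short
common proof of both theorems, with the same hypotheses and
conclusions.  If a vector field $X$ extends the outward normal, the
substitution $z=u+\alpha^{-1}X\cdot Du$ turns the nonlinear Robin
problem into a regular perturbation of the Dirichlet problem.  No
Schauder estimate for a Robin problem is then needed.  Concavity up to
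the boundary follows by compactness, together with the anisotropic
Hessian bounds at the scale $\dist(x,\partial\Omega)+\alpha^{-1}$.
\end{abstract}
\maketitle

\section{Introduction}

On a convex domain, the Dirichlet torsion function of the Laplacian has
a concave square root \cite{ML,Ken}, and the first eigenfunction has a
concave logarithm \cite{BL}.  Under a Robin condition with a small
parameter, log-concavity can fail \cite{ACH}.  Crasta--Fragal\`a
\cite{CF} recovered both properties for large parameters on
sufficiently smooth uniformly convex domains, and Ye--Zhang \cite{YZ}
lowered the required smoothness to $C^{3,1}$.  Both works deduce
concavity from $C^2$ convergence to the Dirichlet solution.

For the $2$-Hessian operator on smooth uniformly convex domains, the
Dirichlet concavity theorems are due to Ma--Xu \cite{MX}, Liu--Ma--Xu
\cite{LMX} and Salani \cite{Salani} when $n=3$, and to
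Li--Ma--Qiu--Salani \cite{LMQS} when $n\ge4$.  Robin problems with a
fixed parameter are treated in \cite{LTU,MQ}.  The large-parameter
theory was recently established by Shi--Sun--Zhang \cite{SSZ}.  Their
main tool is a Schauder estimate for linear Robin problems that is
uniform in the parameter, which they prove by Littlewood--Paley
analysis in a half-space and localization.  They also need a uniform
Robin inverse for the spectral linearization, an implicit function
theorem on moving domains, and a Schur-complement estimate near the
boundary.  The purpose of this paper is to prove their theorems without
these four steps.

For a symmetric matrix $A$ with Frobenius norm $|A|$, put
\[
 \sigma_2(A)=\tfrac12\bigl((\tr A)^2-|A|^2\bigr),\qquad
 T_1(A)=(\tr A)I-A,\qquad
 \Gamma_2=\{\tr A>0,\ \sigma_2(A)>0\}.
\]
A function is \emph{admissible} if its Hessian lies in $\Gamma_2$ at
each interior point, and \emph{classical} if it belongs to
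$C^2(\overline\Omega)$.  With $\nu$ the outward unit normal, we
consider negative admissible solutions of the torsion problem
\begin{equation}\label{eq:RT}
 \sigma_2(D^2u_\alpha)=1\ \text{ in }\Omega,\qquad
 (u_\alpha)_\nu+\alpha u_\alpha=0\ \text{ on }\partial\Omega,
 \tag{$R_\alpha$}
\end{equation}
and of the eigenvalue problem
\begin{equation}\label{eq:RE}
 \sigma_2(D^2\varphi_\alpha)=\lambda_\alpha\varphi_\alpha^2
 \ \text{ in }\Omega,\qquad
 (\varphi_\alpha)_\nu+\alpha\varphi_\alpha=0
 \ \text{ on }\partial\Omega,\qquad
 \int_\Omega(-\varphi_\alpha)^3=1.
 \tag{$E_\alpha$}
\end{equation}
We write $U$ and $(\lambda_D,\varphi_D)$ for the negative admissible
solutions of the same problems with zero Dirichlet data.  The existence
of $U$ is recalled in Section~\ref{sec:dirichlet}.  For the eigenvalue
problem we keep the hypothesis made in \cite{SSZ}:
\begin{equation}\label{eq:Eg}
 (\lambda_D,\varphi_D)\text{ exists, and }
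 \varphi_D\in C^{2,\gamma}(\overline\Omega).
 \tag{$E_\gamma$}
\end{equation}

Throughout, $n\ge3$, $0<\gamma<1$, and $\Omega\subset\mathbb R^n$ is a
bounded uniformly convex domain of class $C^{3,\gamma}$.  The following
statements are Theorems~1.1 and~1.2 and Corollary~1.3 of \cite{SSZ}.

\begin{theorem}[Torsion and power concavity]\label{thm:torsion}
There are $\alpha_T,C_T,c_T>0$ with the following property.  If
$\alpha\ge\alpha_T$, then \eqref{eq:RT} has exactly one admissible
classical solution.  It is negative and satisfies
\[
 \|u_\alpha-U\|_{C^{2,\gamma}(\overline\Omega)}\le C_T\alpha^{-1},
 \qquad D^2[-\sqrt{-u_\alpha}]\ge c_TI\quad\text{in }\Omega.
\]
\end{theorem}

\begin{theorem}[Eigenpairs and log-concavity]\label{thm:eigen}
Under \eqref{eq:Eg}, there are $\alpha_E,C_E,c_E>0$ with the following
property.  If $\alpha\ge\alpha_E$, then \eqref{eq:RE} has exactly one
negative admissible classical eigenpair.  It satisfies
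\[
 \|\varphi_\alpha-\varphi_D\|_{C^{2,\gamma}(\overline\Omega)}
 +|\lambda_\alpha-\lambda_D|\le C_E\alpha^{-1},
 \qquad D^2[-\log(-\varphi_\alpha)]\ge c_EI\quad\text{in }\Omega.
\]
\end{theorem}

\begin{corollary}[Anisotropic bounds near the boundary]\label{cor:scale}
There are $\delta,c,C>0$ such that the following holds for all large
$\alpha$.  Let $y\in\partial\Omega$, $0\le d<\delta$, $x=y-d\nu(y)$ and
$\rho=d+\alpha^{-1}$.  For $\xi=\zeta+s\nu(y)$ with
$\zeta\in T_y\partial\Omega$ and $s\in\mathbb R$, we have at $x$
\[
 c\rho\le-u_\alpha\le C\rho,\qquad
 \xi^TD^2[-\sqrt{-u_\alpha}]\,\xi
 \ge c\bigl(\rho^{-1/2}|\zeta|^2+\rho^{-3/2}s^2\bigr),
\]
and, under \eqref{eq:Eg},
\[
 c\rho\le-\varphi_\alpha\le C\rho,\qquad
 \xi^TD^2[-\log(-\varphi_\alpha)]\,\xi
 \ge c\bigl(\rho^{-1}|\zeta|^2+\rho^{-2}s^2\bigr).
\]
\end{corollary}

The proof rests on a change of unknown.  Extend $\nu$ to a vector field
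$X$ and let $\cB=1+\alpha^{-1}X\cdot D$.  The Robin condition says that
$z=\cB u$ vanishes on $\partial\Omega$.  We recover $u$ by averaging
$z$ along the inward flow of $X$, an operation bounded on
$C^{2,\gamma}$ uniformly in $\alpha$.  Applying $\cB$ to the
\emph{equation} for $u$ gives the same equation for $z$, up to terms
that are quadratic in $z-u$ or carry a factor $\alpha^{-1}$.  A
contraction based on the Dirichlet linearization therefore produces the
Robin solution.

For the half-line and constant coefficients this substitution is
classical; see Bondurant--Fulling \cite{BF}, whose name for it we
adopt.  Interior extensions of the boundary operator also serve as
auxiliary functions in the barrier arguments of \cite{LTU,MQ,YZ}.  Here
the extension is itself the unknown of the nonlinear problem.  From
\cite{SSZ} we take the plan of perturbing the Dirichlet solution, the
matrix \eqref{eq:K}, the construction and regularity argument for that
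solution, and the device of adding a normalization to the
linearization.  We use none of the results of that paper.  Apart from
textbook theory, our inputs are the Dirichlet results in
Theorem~\ref{thm:known}, all of which are also inputs of \cite{SSZ}.

Section~\ref{sec:dirichlet} treats the Dirichlet solutions and the
transform.  Section~\ref{sec:robin} solves the Robin problems,
Section~\ref{sec:concavity} proves concavity, and
Section~\ref{sec:remarks} contains two remarks.

\section{Dirichlet solutions and the Dirichlet-to-Robin transform}
\label{sec:dirichlet}

\subsection{Notation and algebraic identities}
Write $A:B=\tr(AB)$ and $A[\xi]=\xi^TA\xi$, sum over repeated indices,
and let $\|\cdot\|_{k,\gamma}$ be the norm of
$C^{k,\gamma}(\overline\Omega)$.  Positive constants $C,c$ never depend
on $\alpha$.  Since $\sigma_2$ is a quadratic form,
\begin{align}
 \sigma_2(A+B)&=\sigma_2(A)+T_1(A):B+\sigma_2(B),\label{eq:quad}\\
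 \sigma_2(A)-\sigma_2(B)
 &=\tfrac12\bigl(T_1(A)+T_1(B)\bigr):(A-B).\label{eq:diff}
\end{align}
If $A\in\overline{\Gamma_2}$, then $\tr A\ge|A|\ge\lambda_{\max}(A)$,
and the second inequality is strict when $A$ has two nonzero
eigenvalues.  Hence
\begin{equation}\label{eq:rank}
 A\in\overline{\Gamma_2},\quad\operatorname{rank}A\ge2
 \quad\Longrightarrow\quad T_1(A)>0.
\end{equation}
In particular, $T_1(A)>0$ on $\Gamma_2$.  For $A,B\in\Gamma_2$ we also
have G{\aa}rding's inequality
\begin{equation}\label{eq:garding}
 T_1(A):B\ge\tr A\,\tr B-|A||B|\ge2\sqrt{\sigma_2(A)\sigma_2(B)}.
\end{equation}

We handle both problems at once through the equation
\begin{equation}\label{eq:common}
 \sigma_2(D^2u)=\Lambda u^p,\qquad p\in\{0,2\},\quad\Lambda>0.
\end{equation}
For a negative function $u$, set
\begin{equation}\label{eq:K}
 \K_u=D^2u+\kappa\,\frac{Du\otimes Du}{-u},\qquad
 \kappa=\tfrac12\ \text{ if }p=0,\qquad\kappa=1\ \text{ if }p=2.
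\end{equation}
The Hessians to be estimated are
\begin{equation}\label{eq:transforms}
 D^2[-\sqrt{-u}]=\frac{\K_u}{2\sqrt{-u}}\quad(p=0),\qquad
 D^2[-\log(-u)]=\frac{\K_u}{-u}\quad(p=2).
\end{equation}

\subsection{The Dirichlet solutions}
We use the following results from the literature.

\begin{theorem}[Known Dirichlet results]\label{thm:known}
Let $G\subset\mathbb R^n$ be a bounded, smooth, uniformly convex domain.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item Equation \eqref{eq:common} has a negative admissible solution
vanishing on $\partial G$.  For $p=0$ and $\Lambda=1$ it lies in
$C^\infty(\overline G)$ \cite{CNS}.  For $p=2$ it exists for some
$\Lambda>0$ and lies in $C^\infty(G)\cap C^{1,1}(\overline G)$
\cite{Wang}.
\item For $p=0$ and $\Lambda=1$, its $C^{2,\gamma}(\overline G)$ norm
stays bounded as $G$ runs through a sequence converging in $C^3$ to a
uniformly convex domain
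\cite[Theorem~1.2 and the paragraph after it]{Lyu}.
\item The solutions in \textup{(a)} satisfy $\K_u\ge0$ in $G$.  See
\cite[Theorem~2]{MX} and \cite[Theorem~1.1]{LMX} for $n=3$, and
\cite[Theorems~1.1 and~1.3]{LMQS} for $n\ge4$.
\item If $u$ is a smooth negative admissible solution of
\eqref{eq:common} on any connected open set and $\K_u\ge0$ there, then
$\K_u$ has constant rank.  See \cite[Lemma~1]{MX} and
\cite[Theorem~2.1]{LMX} for $n=3$, and
\cite[Theorems~4.1 and~6.2]{LMQS} for $n\ge4$.
\end{enumerate}
\end{theorem}

Assume $0\in\Omega$.  By smoothing the radial function of
$(1+1/j)\Omega$, choose smooth uniformly convex domains $\Omega_j$ that
converge to $\Omega$ in $C^3$ and satisfy
\[
 \Omega\Subset\Omega_j\Subset r_j\Omega,\qquad r_j=1+2/j.
\]
By (a) and (b), a subsequence of the torsion solutions on $\Omega_j$
converges in $C^2(\overline\Omega)$ to some
$U\in C^{2,\gamma}(\overline\Omega)$.  The uniform gradient bound gives
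$U=0$ on $\partial\Omega$.  Also $\sigma_2(D^2U)=1$ and
$\Delta U\ge\sqrt2$, so $U$ is admissible and negative in $\Omega$.  It
is unique by \eqref{eq:diff} and the maximum principle, and (c) gives
\begin{equation}\label{eq:KU}
 \K_U\ge0\quad\text{in }\Omega.
\end{equation}

From now on, $(f,\lambda)$ stands for $(U,1)$ if $p=0$, and for
$(\varphi_D,\lambda_D)$ if $p=2$, in which case \eqref{eq:Eg} is
assumed.  Put
\[
 a=T_1(D^2f),\qquad Lv=a:D^2v,\qquad
 V=\Bigl\{v\in C^{2,\gamma}(\overline\Omega):
 v|_{\partial\Omega}=0,\ \int_\Omega f^pv=0\Bigr\}.
\]

\begin{lemma}[The Dirichlet linearization]\label{lem:linear}
We have $f_\nu>0$ on $\partial\Omega$, $a>0$ on $\overline\Omega$, and
$f\in C^{3,\gamma}(\overline\Omega)\cap C^\infty(\Omega)$.  The operator
\[
 \cA:V\times\mathbb R\to C^{0,\gamma}(\overline\Omega),\qquad
 \cA(v,\ell)=Lv-p\lambda fv-\ell f^p,
\]
is an isomorphism.
\end{lemma}

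\begin{proof}
Since $\Delta f>0$ in $\Omega$, the Hopf lemma gives $f_\nu>0$.  Let
$\II>0$ be the second fundamental form.  As $f$ vanishes on the
boundary,
\begin{equation}\label{eq:tangential}
 D^2f|_{T_y\partial\Omega}=f_\nu(y)\,\II_y>0\qquad(y\in\partial\Omega).
\end{equation}
Thus $D^2f$ has rank at least $n-1\ge2$ there, and \eqref{eq:rank}
gives $a>0$ on $\overline\Omega$.

The regularity is now standard.  Interior smoothness is
\cite[Lemma~17.16]{GT}.  In a chart flattening the boundary, the
equation is polynomial in $f,Df,D^2f$ with $C^{1,\gamma}$ coefficients.
Small tangential difference quotients vanish on the flat boundary and
solve uniformly elliptic linear equations whose coefficients and
right-hand sides are bounded in $C^{0,\gamma}$.  By Schauder's
estimate, the tangential derivatives of $f$ are $C^{2,\gamma}$.  The
equation is affine in the remaining derivative $f_{nn}$, with a
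positive $C^{1,\gamma}$ coefficient, so $f_{nn}\in C^{1,\gamma}$ too.

The operator $L$ is invertible under Dirichlet conditions, $V$ has
codimension one among the functions with zero trace, and the other
terms of $\cA$ are compact.  So $\cA$ is Fredholm of index zero.  Since
$\partial_ia^{ij}=0$, we have
\begin{equation}\label{eq:L}
 Lv=\operatorname{div}(aDv),\qquad Lf=2\lambda f^p.
\end{equation}
Suppose that $\cA(v,\ell)=0$.  Multiply by $f$ and integrate.  Both
$\int fLv=\int vLf$ and $p\int f^2v$ vanish because $v\in V$, so
$\ell\int f^{p+1}=0$ and $\ell=0$.  If $p=0$, then $Lv=0$ and $v=0$.
If $p=2$, then $v$ and the positive function $-f$ both lie in the
Dirichlet kernel of the self-adjoint operator $L-2\lambda f$.  Zero is
therefore its principal eigenvalue, which is simple
\cite[Theorem~8.38]{GT}.  Hence $v$ is a multiple of $f$, and $v\in V$
forces $v=0$.
\end{proof}

The matrix $\K_f$ is singular on $\partial\Omega$.  We avoid the
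singularity by lowering $f$ by a constant.

\begin{proposition}[Convexity on the closed domain]\label{prop:convex}
There is $\eta>0$ such that $\K_{f-\eta}>0$ on $\overline\Omega$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\K_f\ge0$ in $\Omega$.}
In view of \eqref{eq:KU}, let $p=2$.  Let $(\lambda_j,f_j)$ be a
Dirichlet eigenpair on $\Omega_j$, and set $g(x)=f(x/r_j)$.  The
quotient $f_j/g$ attains its maximum $t>0$ at an interior point of
$\Omega_j$.  There $f_j=tg$ and $D^2f_j\ge tD^2g$, so \eqref{eq:diff}
gives $\lambda_j\ge r_j^{-4}\lambda$.

Put $\psi=-\log(-f)$ and $\psi_j=-\log(-f_j)$.  Expanding both sides
verifies Picone's identity
\[
 f^2a[D\psi_j-D\psi]=a[Df]-aDf_j\cdot D(f^2/f_j).
\]
On $\overline\Omega$ the function $f_j$ is smooth and negative, and
\eqref{eq:garding} gives $Lf_j\ge2\sqrt{\lambda\lambda_j}\,ff_j$.
Integrating by parts and using \eqref{eq:L} and $\int(-f)^3=1$, we find
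\[
 \int_\Omega f^2a[D\psi_j-D\psi]
 =-\int_\Omega fLf+\int_\Omega\frac{f^2}{f_j}Lf_j
 \le2\lambda-2\sqrt{\lambda\lambda_j}\le2\lambda(1-r_j^{-2}).
\]
Thus $D\psi_j\to D\psi$ in $L^2_{\rm loc}(\Omega)$, and
$D^2\psi_j\to D^2\psi$ as distributions.  Each $\psi_j$ is convex by
Theorem~\ref{thm:known}(c), so $D^2\psi\ge0$.

\smallskip
\noindent\emph{Step 2: the boundary.}
We use the compactness argument behind Finsler's lemma \cite{Finsler}.
Let $y\in\partial\Omega$ and $|\xi|=1$.  At $y$,
\[
 \K_{f-\eta}[\xi]=D^2f[\xi]+\kappa\eta^{-1}f_\nu^2\,(\xi\cdot\nu)^2.
\]
This is positive for every $\eta$ if $\xi\cdot\nu=0$, by
\eqref{eq:tangential}, and for small $\eta$ otherwise.  The sets of
pairs $(y,\xi)$ where it is positive are open and increase as
$\eta\downarrow0$.  By compactness one of them is all of
$\partial\Omega\times\mathbb S^{n-1}$.  Hence $\K_{f-\eta_0}>0$ on a
relatively open neighborhood $N$ of $\partial\Omega$ in
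$\overline\Omega$, for some $\eta_0>0$.

\smallskip
\noindent\emph{Step 3: the interior.}
In $N\cap\Omega$ we have $\K_f\ge\K_{f-\eta_0}>0$.  By Step~1 and
Theorem~\ref{thm:known}(d), $\K_f>0$ in all of $\Omega$.  On the
compact set $\overline\Omega\setminus N$, the matrices $\K_{f-\eta}$
converge uniformly to $\K_f$ as $\eta\downarrow0$.  On $N$ they
increase.  Any small $\eta\le\eta_0$ therefore works.
\end{proof}

\subsection{The transform}
Fix a compactly supported field
$X\in C^{2,\gamma}(\mathbb R^n;\mathbb R^n)$ with $X=\nu$ on
$\partial\Omega$, and let $\Phi_t$ be the flow of $-X$.  Since $-X$
points strictly inward, $\Phi_t(\overline\Omega)\subset\overline\Omega$
for $t\ge0$.  For a function $g$ on $\overline\Omega$, define
\[
 \partial_Xg=-\frac{d}{dt}\Big|_{t=0^+}g\circ\Phi_t,\qquad
 \cB g=g+\alpha^{-1}\partial_Xg,
\]
whenever the derivative exists at every point.  The operator
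$\partial_X$ obeys the chain rule and equals $X\cdot D$ on $C^1$
functions.  For $z\in C^{2,\gamma}(\overline\Omega)$, set
\[
 \cR z=\alpha\int_0^\infty e^{-\alpha t}\,z\circ\Phi_t\,dt.
\]

\begin{lemma}[Dirichlet-to-Robin transform]\label{lem:transform}
The following statements hold for all large $\alpha$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $g\in C(\overline\Omega)$ and $\cB g=0$ on $\overline\Omega$,
then $g=0$.
\item $\|\cR z\|_{2,\gamma}\le C\|z\|_{2,\gamma}$ and
$\|\cR f-f\|_{2,\gamma}\le C\alpha^{-1}$.
\item If $u=\cR z$ and $h=z-u$, then $\partial_X(D^2u)$ exists, and
\[
 \partial_Xu=\alpha h,\qquad\partial_X(D^2u)=\alpha D^2h-S(u),
\]
where $S(u)_{ij}=X^k_iu_{kj}+X^k_ju_{ki}+X^k_{ij}u_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At a maximum point of $g$ on $\overline\Omega$ we have
$\partial_Xg\ge0$, so $\max g\le0$.  The same applies to $-g$.

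(ii) The variational equations for $D\Phi_t$ and $D^2\Phi_t$ and
Gronwall's inequality bound $\Phi_t$ in $C^{2,\gamma}(\overline\Omega)$
for $0\le t\le1$.  Thus there is $M\ge1$ with
$\|z\circ\Phi_t\|_{2,\gamma}\le e^M\|z\|_{2,\gamma}$ for these $t$.
Iteration gives
\[
 \|z\circ\Phi_t\|_{2,\gamma}\le e^{M(1+t)}\|z\|_{2,\gamma}
 \qquad(t\ge0).
\]
For $\alpha\ge2M$, the integral defining $\cR z$ converges in
$C^2(\overline\Omega)$, and
$\|\cR z\|_{2,\gamma}\le2e^M\|z\|_{2,\gamma}$.  Integration by parts in
$t$ gives $\cR f-f=-\alpha^{-1}\cR(X\cdot Df)$, and
$X\cdot Df\in C^{2,\gamma}(\overline\Omega)$ by Lemma~\ref{lem:linear}.

(iii) By the flow property,
\[
 u\circ\Phi_t=\alpha e^{\alpha t}\int_t^\infty e^{-\alpha s}\,
 z\circ\Phi_s\,ds.
\]
The integrand is continuous in $s$ with values in
$C^2(\overline\Omega)$.  So $t\mapsto u\circ\Phi_t$ is differentiable
in that space, with derivative $-\alpha h$ at $t=0$.  This proves the
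first formula.  Next,
\[
 D^2(u\circ\Phi_t)=(D\Phi_t)^T\,(D^2u\circ\Phi_t)\,D\Phi_t
 +(u_k\circ\Phi_t)\,D^2\Phi_t^k.
\]
The left side, $D\Phi_t$, $D^2\Phi_t$ and $u_k\circ\Phi_t$ are
differentiable in $t$, and $D\Phi_t$ is invertible.  Hence
$D^2u\circ\Phi_t$ is differentiable in $t$ as well.  At $t=0$ we have
$D\Phi_t=I$ and $D^2\Phi_t=0$, with time derivatives $-DX$ and $-D^2X$.
Differentiating there gives $-\alpha D^2h=-\partial_X(D^2u)-S(u)$.
\end{proof}

\section{Robin solutions for large parameters}\label{sec:robin}

\subsection{The transformed equation}
Let $z\in C^{2,\gamma}(\overline\Omega)$, $u=\cR z$ and $h=z-u$.  By
Lemma~\ref{lem:transform}(iii),
\[
 \cB\bigl(\sigma_2(D^2u)\bigr)
 =\sigma_2(D^2u)+T_1(D^2u):D^2h-\alpha^{-1}T_1(D^2u):S(u).
\]
By \eqref{eq:quad}, the first two terms on the right add up to
$\sigma_2(D^2z)-\sigma_2(D^2h)$.  In the same way,
$\cB(u^p)=z^p-\frac p2h^2$ for $p\in\{0,2\}$.  This gives the identity
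on which the proof rests:
\begin{equation}\label{eq:key}
\begin{split}
 \cB\bigl(\sigma_2(D^2u)-\Lambda u^p\bigr)
 ={}&\sigma_2(D^2z)-\Lambda z^p\\
 &-\sigma_2(D^2h)+\tfrac p2\Lambda h^2-\alpha^{-1}T_1(D^2u):S(u).
\end{split}
\end{equation}

Now take $z=f+v$ and $\Lambda=\lambda+\ell$, where
$\omega=(v,\ell)\in V\times\mathbb R$.  Expanding
$\sigma_2(D^2z)-\Lambda z^p$ shows that the right side of
\eqref{eq:key} equals $\cA\omega-\cN(\omega)$, where
\begin{equation}\label{eq:N}
 \cN(\omega)=\sigma_2(D^2h)-\sigma_2(D^2v)
 +\tfrac p2\bigl(\Lambda v^2-\Lambda h^2+2\ell fv\bigr)
 +\alpha^{-1}T_1(D^2u):S(u).
\end{equation}
If $\cA\omega=\cN(\omega)$, then Lemma~\ref{lem:transform}(i) shows
that $u$ solves \eqref{eq:common}.  It also satisfies the Robin
condition, because
\[
 u+\alpha^{-1}u_\nu=\cB u=z=0\qquad\text{on }\partial\Omega.
\]

\subsection{The fixed point}
Put $\|\omega\|=\|v\|_{2,\gamma}+|\ell|$.  By
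Lemma~\ref{lem:transform}(ii), the functions
\[
 u=\cR f+\cR v,\qquad h=(f-\cR f)+(v-\cR v)
\]
are affine in $\omega$, with $C^{2,\gamma}$ Lipschitz constants
independent of $\alpha$.  Moreover,
\begin{equation}\label{eq:small}
 \|u-f\|_{2,\gamma}+\|h\|_{2,\gamma}\le C(\alpha^{-1}+\|\omega\|).
\end{equation}
The linear map $S:C^{2,\gamma}\to C^{0,\gamma}$ is bounded, since
$X\in C^{2,\gamma}$.  Each term of \eqref{eq:N} contains either the
factor $\alpha^{-1}$ or two factors from among $h,D^2h,v,D^2v,\ell$.
As $C^{0,\gamma}$ is an algebra, it follows that
\[
 \|\cN(0)\|_{0,\gamma}\le C\alpha^{-1},\qquad
 \|\cN(\omega)-\cN(\widetilde\omega)\|_{0,\gamma}
 \le C(\alpha^{-1}+r)\|\omega-\widetilde\omega\|
\]
whenever $\|\omega\|,\|\widetilde\omega\|\le r\le1$.  Fix $r$ small and
then take $\alpha$ large.  The map $\cA^{-1}\cN$ then sends the closed
ball of radius $r$ into itself, with Lipschitz constant at most $1/2$.
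Its fixed point satisfies
$\|\omega\|\le2\|\cA^{-1}\cN(0)\|\le C\alpha^{-1}$.  By
\eqref{eq:small}, we have found a Robin solution $(u,\Lambda)$ of
\eqref{eq:common} with
\begin{equation}\label{eq:rate}
 \|u-f\|_{2,\gamma}+|\Lambda-\lambda|\le C\alpha^{-1}.
\end{equation}

It remains to normalize.  If $p=0$, replace $(u,\Lambda)$ by
$(\Lambda^{-1/2}u,1)$.  If $p=2$, replace it by
$(u/\|u\|_{L^3},\Lambda)$.  In both cases $u$ is multiplied by
$1+O(\alpha^{-1})$, so \eqref{eq:rate} still holds.

\subsection{Sign, admissibility and uniqueness}
All three properties come from one form of the maximum principle.

\begin{lemma}\label{lem:hopf}
Let $\alpha>0$, and let $b$ be a continuous positive definite matrix
field on $\overline\Omega$.  If $w\in C^2(\overline\Omega)$ satisfies
$b:D^2w\ge0$ in $\Omega$ and $w_\nu+\alpha w=0$ on $\partial\Omega$,
then $w\equiv0$ or $w<0$ on $\overline\Omega$.
\end{lemma}

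\begin{proof}
A constant $w$ is zero.  Otherwise $w$ attains its maximum at a
boundary point, where $w_\nu>0$ by the Hopf lemma.  There
$w=-w_\nu/\alpha<0$.
\end{proof}

We have $\Delta f=\tr a/(n-1)>0$ on $\overline\Omega$.  For large
$\alpha$, \eqref{eq:rate} therefore gives $\Delta u>0$ and $\Lambda>0$.
Lemma~\ref{lem:hopf} with $b=I$ gives $u<0$ on $\overline\Omega$.  Then
$\sigma_2(D^2u)=\Lambda u^p>0$, so $u$ is admissible.  Thus $u$ solves
\eqref{eq:RT} if $p=0$, and $(\Lambda,u)$ solves \eqref{eq:RE} if
$p=2$.

Now let $(u_i,\Lambda_i)$, $i=1,2$, be any two admissible classical
solutions of the same problem, with $\Lambda_1\ge\Lambda_2$.
Admissibility gives $\Lambda_i>0$, and Lemma~\ref{lem:hopf} gives
$u_i<0$ on $\overline\Omega$.  Hence $\sigma_2(D^2u_i)>0$ on
$\overline\Omega$, and $T_1(D^2u_i)>0$ there by \eqref{eq:rank}.  For
$t>0$, the function $w=u_1-tu_2$ satisfies the Robin condition, and
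\eqref{eq:diff} gives
\[
 b:D^2w=\Lambda_1u_1^p-t^2\Lambda_2u_2^p,\qquad
 b=\tfrac12\bigl(T_1(D^2u_1)+tT_1(D^2u_2)\bigr)>0.
\]
If $p=0$, then $\Lambda_1=\Lambda_2=1$.  Take $t=1$ and apply
Lemma~\ref{lem:hopf} to $\pm w$ to get $u_1=u_2$.  If $p=2$, take
$t=\min_{\overline\Omega}u_1/u_2$.  Then $u_1\le tu_2<0$, so
$b:D^2w\ge0$, and $w$ vanishes somewhere in $\overline\Omega$.  The
lemma gives $w\equiv0$.  The normalization yields $t=1$, and the
equation yields $\Lambda_1=\Lambda_2$.

\section{Concavity of the Robin solutions}\label{sec:concavity}

Let $u$ be the normalized solution from Section~\ref{sec:robin}, so
that $u=u_\alpha$ or $u=\varphi_\alpha$.

\begin{proof}[Proof of Theorems~\ref{thm:torsion} and~\ref{thm:eigen}]
Existence, uniqueness and the rate \eqref{eq:rate} have been proved.
Take $\eta$ from Proposition~\ref{prop:convex}.  The denominators in
$\K_{u-\eta}$ and $\K_{f-\eta}$ are at least $\eta$.  So
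\eqref{eq:rate} shows that $\K_{u-\eta}\to\K_{f-\eta}$ uniformly on
$\overline\Omega$, and hence $\K_{u-\eta}\ge cI$ for large $\alpha$.
Since $u$ is negative and uniformly bounded,
\begin{equation}\label{eq:final}
 \K_u=\K_{u-\eta}
 +\frac{\kappa\eta}{\eta-u}\,\frac{Du\otimes Du}{-u}
 \ge c\Bigl(I+\frac{Du\otimes Du}{-u}\Bigr)
 \qquad\text{on }\overline\Omega.
\end{equation}
The Hessian bounds in both theorems follow from \eqref{eq:transforms}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scale}]
Write $\nu=\nu(y)$ and $q=f_\nu(y)$, so that $c\le q\le C$.  By
\eqref{eq:rate}, $Du=q\nu+O(\rho)$ on the segment from $y$ to $x$.  The
Robin condition gives
\[
 -u(x)=\alpha^{-1}u_\nu(y)+\int_0^dDu(y-t\nu)\cdot\nu\,dt
 =\rho\,\bigl(q+O(\rho)\bigr).
\]
For small $\delta$ and large $\alpha$, this yields
$c\rho\le-u(x)\le C\rho$.  We also have
$(Du(x)\cdot\xi)^2\ge\frac12q^2s^2-C\rho^2|\xi|^2$.  Inserting these
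bounds in \eqref{eq:final} gives, at $x$,
\[
 \K_u[\xi]\ge(c-C\rho)|\xi|^2+c\rho^{-1}s^2.
\]
Decrease $\delta$ and increase $\alpha$ so that $C\rho\le c/2$, and
apply \eqref{eq:transforms}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{remark}[Sharpness of the rate]
Corollary~\ref{cor:scale} with $d=0$ gives $|u-f|\ge c\alpha^{-1}$ on
$\partial\Omega$.  As observed in \cite{SSZ}, the rate of convergence
of the solutions therefore cannot be improved in any norm that controls
the supremum.
\end{remark}

\begin{remark}[The role of the hypotheses]
The $C^{3,\gamma}$ regularity of the boundary gives
$X\in C^{2,\gamma}$, which bounds $\cR$ and $S$.  It also gives
$f\in C^{3,\gamma}$, which yields the factor $\alpha^{-1}$ in
Lemma~\ref{lem:transform}(ii).  Hypothesis \eqref{eq:Eg} serves only to
provide the Dirichlet pair in Section~\ref{sec:dirichlet}.  We have not
addressed when it holds; see \cite{QY} for recent work on the boundary
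regularity of Hessian eigenfunctions.
\end{remark}

\end{document}
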